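\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\sH}{\mathsf H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Hs}{H_{\mathrm{sec}}}
\newcommand{\finCard}{\mathbf{finCard}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Alt}{Alt}

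\title{Iterated differential forms and\\ a Cartier isomorphism for sector forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sector forms are the multilinear functions on iterated tangent bundles. Cruttwell and Lucyshyn-Wright showed that they constitute a cochain complex in any Cartesian tangent category, and asked which cohomology theory this complex defines on schemes.

In this paper we identify that theory for smooth schemes, and we compute its cohomology sheaves in all degrees in characteristic $p$. We first prove, integrally and in every Cartesian tangent category, that the sector complex is quasi-isomorphic to the realization of a simplicial complex of iterated differential forms. For a smooth scheme over any ring, this exhibits it as a filtered form of the de Rham complex of a simplicial jet algebra. In characteristic $p$ we obtain a Cartier isomorphism: the cohomology sheaves are vector bundles on the Frobenius twist, built from derived symmetric and exterior powers of the cotangent bundle. For a curve, their total fibre is a regrading of $\bigotimes_{m\geq1}H_*(K(\Z,m);\F_p)$. The resulting theory does not factor through Chow motives.
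\end{abstract}

\tableofcontents

\section{Introduction}

A tangent category \cite{Ros,CC} is a category with an endofunctor $T$ that behaves like the passage from a manifold to its tangent bundle. Manifolds, models of synthetic differential geometry, and schemes over an arbitrary base all give examples. An invariant defined from the axioms therefore exists in each of these settings. In each of them one wants to know whether the invariant is already familiar and, if it is not, how to compute it.

This paper treats that question for the cohomology of \emph{sector forms}. A sector $n$-form on $M$, a notion due to White \cite{White}, is a multilinear function on $T^nM$. Cruttwell and Lucyshyn-Wright \cite{CLW} proved that sector forms constitute a functor on finite sets, and hence a cochain complex. For a manifold, the alternating sector forms give the de Rham complex. They computed the first three sector cohomology groups of the real line, and asked whether on schemes their construction recovers an existing cohomology theory or produces a new one \cite[\S10]{CLW}.

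The alternating part of the theory has since been developed by Blohmann \cite{Blo}, who equips it with a Cartan calculus and treats affine schemes among his examples. On the combinatorial side, Greene, Welker and Wille \cite{GWW} proved that in characteristic zero the symmetries of a symmetric simplicial module can be divided out without changing its homology. The dual statement reduces sector cohomology to alternating forms when the coefficients are rational. They also showed that their theorem fails over $\Z$. We know of no published computation of sector cohomology in positive characteristic, even for the affine line.

For differential forms in characteristic $p$, the basic theorem is the Cartier isomorphism \cite{Car}, \cite[Theorem 7.2]{Katz}. It identifies the cohomology sheaves of the de Rham complex of a smooth scheme $X$ with the sheaves of forms on the Frobenius twist $X'$. Its proof reduces to the affine line, whose de Rham complex has two terms. That reduction does not help here. The sector $n$-forms on the line have a basis indexed by the partitions of an $n$-element set, so the complex is infinite and its terms grow faster than exponentially.

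Our solution is to replace the sector complex by a different one. The de Rham construction can be iterated, giving algebras with several anticommuting differentials \cite{KS,VV}. These algebras form a simplicial resolution of the ring of functions. We prove that if this resolution is totalized using direct sums, then the result is quasi-isomorphic to the sector complex (Theorem \ref{thm:comparison}). Each term of the resolution is a de Rham complex, and so classical methods become available. They lead to a simplicial algebra $J_\bullet$ of jets, in terms of which we describe the sector complex over any base (Theorem \ref{thm:jets}) and compute its cohomology in characteristic $p$ (Theorem \ref{thm:cartier}). The table compares the two theories for a smooth scheme. The first two entries on the right hold up to natural filtrations.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l||c|c|}
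\hline
& Differential forms & Sector forms\\
\hline\hline
Complex, over any base & $\Omega^\bullet_X$ & $|\Omega^\bullet_{J_\bullet(X)}|$\\
\hline
Cohomology sheaves in characteristic $p$ & $\Omega^*_{X'}$ & $\pi_*\Omega^*_{J_\bullet(X')}$\\
\hline
Their fibre, for a curve & $H_*(K(\Z,1))$ & $\bigotimes_{m\geq1}H_*(K(\Z,m))$\\
\hline
\end{tabular}
\end{center}

Two steps of the argument may be useful elsewhere. The comparison theorem holds for every functor from finite sets to abelian groups, and so provides an integral substitute for averaging over symmetric groups. Also, in characteristic $p$ the resolution is locally formal, by an explicit pair of maps (Lemma \ref{lem:model}). This is why we obtain the cohomology itself and not only a spectral sequence.

Several ideas are borrowed. Totalizing with direct sums and then truncating levelwise is the method of derived de Rham cohomology \cite{Ill,Bh}. A Cartier isomorphism for a related de Rham complex with odd variables appears in \cite{Dru}. The form of the answer for polynomial rings was suggested by Cha\l upnik's work on Frobenius twists of polynomial functors \cite{Cha}, although our proofs do not use it.

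Section \ref{sec:background} fixes notation and recalls sector forms. Section \ref{sec:overview} gathers the main results and gives examples. In Sections \ref{sec:iterated} and \ref{sec:comparison} we construct iterated forms and prove the comparison theorem. Section \ref{sec:schemes} specializes to smooth schemes, and Section \ref{sec:cartier} proves the Cartier isomorphism. Section \ref{sec:EM} turns it into explicit computations, and Section \ref{sec:future} lists some remaining problems.

\section{Sector forms and simplicial cochain complexes}\label{sec:background}

\subsection{Notation}

We identify the finite cardinal $n$ with $\{1,\dots,n\}$, and write $\finCard$ for the category of finite cardinals and all maps. Maps are composed from right to left. The order-preserving injection $n\to n+1$ that misses $i$ is $\delta_i$. A \textbf{symmetric cosimplicial abelian group} is a functor $F$ from $\finCard$ to abelian groups. We write $f\omega$ for $F(f)(\omega)$. The associated cochain complex $F^\bullet$ has $F(n)$ in degree $n\geq0$ and differential
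\[
\partial=\sum_{i=1}^{n+1}(-1)^{i-1}\delta_i .
\]

Ungraded rings are commutative. A graded algebra is \textbf{strictly commutative} if it is graded commutative and its odd elements square to zero. The free such algebras are polynomial on even generators and exterior on odd ones.

For a simplicial module, $N_q$ denotes the $q$-simplices modulo the degenerate ones, $b$ the alternating sum of the faces, and $\pi_*$ the homology of $(N_*,b)$. We write $K(V,m)$ for the simplicial module whose normalization is $V$ in degree $m$.

\subsection{Sector forms}

Let $M$ be an object of a Cartesian tangent category. Let $E$ be a subtractive differential object, with lift $\lambda:E\to TE$ and principal projection $\hat p:TE\to E$; see \cite[\S2]{CLW}. Let $a_i:T^nM\to T^{n+1}M$ apply the vertical lift in position $i$ and then use canonical flips to move one of the two resulting copies of $T$ to the front. A \textbf{sector $n$-form} is a map $\omega:T^nM\to E$ with $T\omega\circ a_i=\lambda\circ\omega$ for $1\leq i\leq n$. We need one general fact about these forms.

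\begin{theorem}[Cruttwell and Lucyshyn-Wright {\cite[\S7]{CLW}}]\label{thm:CLW}
The groups $\Psi_n(M)$ of sector $n$-forms constitute a symmetric cosimplicial abelian group $\Psi(M)$, contravariantly functorial in $M$. Surjections act by precomposition with vertical lifts and canonical flips, and $\delta_1\omega=\hat p\circ T\omega$.
\end{theorem}

We write $\Hs^*(M)$ for the cohomology of $\Psi^\bullet(M)$. For schemes over a ring $k$ we use the usual tangent structure (see \cite{CL}) and take $E=\mathbb A^1_k$. Sector forms then constitute a complex $\Psi^\bullet_X$ of sheaves with quasi-coherent terms. When $X$ is not affine, $\Hs^*(X)$ will mean the hypercohomology of this complex, as in de Rham theory.

\subsection{Realization}

The \textbf{realization} of a simplicial cochain complex $(R_\bullet,d)$ is the complex
\[
|R|^n=\bigoplus_{j-q=n}N_qR^j,\qquad\text{with differential } d+(-1)^jb .
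\]
Realization is exact and preserves filtered colimits.

\begin{lemma}\label{lem:real}
A map $R\to R'$ that is a quasi-isomorphism in each simplicial degree induces a quasi-isomorphism $|R|\to|R'|$.
\end{lemma}

\begin{proof}
The complex $N_qR$ is naturally a direct summand of $R_q$, so $N_qR\to N_qR'$ is a quasi-isomorphism. By induction on $s$, so is the map between the subcomplexes with $q\leq s$. Now take the union over $s$.
\end{proof}

\section{Overview of the results, with examples}\label{sec:overview}

To a symmetric cosimplicial abelian group $F$ we shall attach a simplicial cochain complex $R_\bullet(F)$. When $F$ consists of the sector forms on a smooth scheme, $R_q(F)$ is the algebra of differential forms with $q+1$ anticommuting differentials $d_0,\dots,d_q$, regarded as a complex under $d_0$. The faces identify two consecutive differentials or set the last one to zero. Our first result (Theorem \ref{thm:comparison}) is a natural quasi-isomorphism
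\[
F^\bullet\simeq|R(F)| .
\]

Let $X$ be smooth over $k$. Killing the odd elements of $R_q$ and their differentials leaves a sheaf $J_q(X)$ of smooth commutative algebras. Theorem \ref{thm:jets} gives $|R|$ a natural filtration, beginning with $\Omega^\bullet_{X/k}$, whose associated graded complex is quasi-isomorphic to $|\Omega^\bullet_{J_\bullet(X)/k}|$. For affine spaces over any ring, the filtration makes no difference to the cohomology.

Now suppose that $pk=0$, and let $\Phi:X\to X'$ be the relative Frobenius. For a vector bundle $V$ on $X'$ and $i\geq1$, define graded sheaves
\begin{align*}
\mathsf S_i(V)&=\bigoplus_{a,q}\pi_q\Sym^aK(V,2i),&&\text{with the $(a,q)$ term in degree } 2ipa-q,\\
\mathsf L_i(V)&=\bigoplus_{a,q}\pi_q\Lambda^aK(V,2i),&&\text{with the $(a,q)$ term in degree } (2ip+1)a-q .
\end{align*}
The main result of the paper (Theorem \ref{thm:cartier}) is the following.

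\begin{quote}\itshape
Each sheaf $\cH^n(\Phi_*\Psi^\bullet_X)$ is a vector bundle on $X'$ with a natural finite filtration, and there is a natural isomorphism
\begin{equation}\label{eq:main}
\gr\cH^*(\Phi_*\Psi^\bullet_X)\;\cong\;\Omega^*_{X'}\otimes\bigotimes_{i\geq1}\Bigl(\mathsf S_i(\Omega^1_{X'})\otimes\mathsf L_i(\Omega^1_{X'})\Bigr).
\end{equation}
\end{quote}
The factor $\Omega^*_{X'}$ comes from the classical Cartier isomorphism. The other factors begin in degree $2p-2$.

\begin{example}
Let $x$ be the coordinate on the affine line. The $n$-th iterated tangent bundle has coordinates $x_S$ for $S\subseteq n$, and a sector $n$-form is a $k[x]$-linear combination of products $\prod_Sx_S$ over the blocks of a partition of $n$. One computes
\[
\partial(x_1x_2)=2\,x_{13}x_2,\qquad
\partial(x_{14}x_2x_3-x_{13}x_2x_4)=3\,(x_{14}x_{25}x_3-x_{15}x_{24}x_3).
\]
These give cocycles of degree $2p-2$ for $p=2$ and $p=3$.
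\end{example}

\begin{example}\label{ex:two}
Grade the sector forms on $\mathbb A^1_{\F_2}$ by their polynomial degree $\ell$, where every $x_S$ has degree one. Corollary \ref{cor:two} gives
\begin{equation}\label{eq:series}
\sum_{n,\ell}\dim\Hs^n(\mathbb A^1_{\F_2})_\ell\;t^ny^\ell
=\frac1{1-y^2}\prod_{m\geq1}(1+y^2t^m)\prod_{s\geq2}\prod_{e\in\N^s}\bigl(1+y^{2^s}t^{\,2^s+|e|}\bigr),
\end{equation}
where $|e|=\sum_{i=0}^{s-1}e_i(2^s-2^i)$. For instance, the coefficient of $y^4$ is $1+t+t^2+2t^3+3t^4+\cdots$. De Rham cohomology accounts only for the factor $(1+y^2t)/(1-y^2)$.
\end{example}

\section{Iterated forms of a symmetric cosimplicial abelian group}\label{sec:iterated}

Throughout this section and the next, $F$ is a symmetric cosimplicial abelian group.

\subsection{Forms with several differentials}

\begin{definition}
Let $C$ be a finite set, whose elements we call colours. The group $\Omega^j_C(F)$ is generated by symbols $[c\mid\omega]$, where $c:j\to C$ and $\omega\in F(j)$. The symbols are additive in $\omega$ and satisfy the following relations.
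\begin{enumerate}[(R1)]
\item $[cg^{-1}\mid g\omega]=\sgn(g)[c\mid\omega]$ for every $g\in S_j$.
\item $[c\mid\omega]=0$ if there is an odd $g\in S_j$ with $cg=c$ and $g\omega=\omega$.
\end{enumerate}
\end{definition}

For a single colour these relations resemble those for oriented singular chains \cite{Barr}. The group $\Omega^j_C(F)$ is a direct sum over the \textbf{multidegrees} $j_a=|c^{-1}(a)|$. If we fix one colouring $c$ of a given multidegree, then the corresponding summand is the quotient of $F(j)$ by the instances of (R1) and (R2) with $cg=c$.

For each colour $a$, put
\[
d_a[c\mid\omega]=[a,c\mid\delta_1\omega],
\]
where $a,c$ denotes the list $c$ with $a$ placed in front. This is well defined because $\delta_1g=(1+g)\delta_1$. The transposition $(1\,2)$ fixes $\delta_1\delta_1\omega$. Hence $d_ad_{a'}=-d_{a'}d_a$ by (R1), and $d_a^2=0$ by (R2).

A partial map $\theta$ from $C$ to $C'$ acts by $\theta[c\mid\omega]=[\theta c\mid\omega]$, which is read as zero unless $\theta c$ is defined everywhere. This action is functorial. We have $\theta d_a=d_{\theta(a)}\theta$ when $\theta(a)$ is defined, and $\theta d_a=0$ otherwise.

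\begin{definition}
Let $C_q=\{0,\dots,q\}$. For $0\leq i\leq q$, define faces $b_i:C_q\to C_{q-1}$ (when $q\geq1$) and degeneracies $s_i:C_q\to C_{q+1}$ by
\[
b_i(a)=\begin{cases}a&(a\leq i)\\a-1&(a>i),\end{cases}\qquad
s_i(a)=\begin{cases}a&(a\leq i)\\a+1&(a>i),\end{cases}
\]
except that $b_q(q)$ is undefined. These are the operators of the simplicial interval, with one endpoint serving as the undefined value. They all fix the colour $0$, so
\[
R_q(F)=\bigl(\Omega^*_{C_q}(F),\ d=d_0\bigr)
\]
is a simplicial cochain complex, the \textbf{complex of iterated forms} of $F$.
\end{definition}

The image of $s_i$ consists of the multidegrees in which the colour $i+1$ is absent. Therefore
\begin{equation}\label{eq:normal}
N_qR(F)\ \text{ is the sum of the multidegrees with }j_1,\dots,j_q\geq1 .
\end{equation}
In particular, $N_qR^j(F)=0$ for $q>j$.

\subsection{Three contractions}

Define $F^{+n}(j)=F(j+n)$. Each $F^{+n}$ is a symmetric cosimplicial abelian group, and $F^{+n}$ is functorial in $n\in\finCard$. The groups $R^j_q(F^{+n})$ thus carry three commuting differentials: $b$ lowers $q$, $d$ raises $j$, and $\partial$ raises $n$. Each of them has a contraction in a suitable range.

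\begin{lemma}\label{lem:b}
If $j\geq1$, then $\pi_*R^j_\bullet(F)=0$.
\end{lemma}

\begin{proof}
Let $s:C_q\to C_{q+1}$ send $a$ to $a+1$. Then $b_0s=1$, and $b_{i+1}s=sb_i$ for $q\geq1$. For $q=0$ the map $b_1s$ is nowhere defined, so it acts as zero when $j\geq1$. Thus $bs+sb=1$ on the unnormalized complex.
\end{proof}

The next lemma is Cartan's homotopy formula for the Euler vector field of a tangent bundle, written in terms of finite sets.

\begin{lemma}\label{lem:d}
If $n\geq1$, then the complex $R_q(F^{+n})$ is acyclic for every $q$.
\end{lemma}

\begin{proof}
For $1\leq i\leq j$, let $m_i:j+n\to(j-1)+n$ send $i$ to the first element of the summand $n$, and let it be the order-preserving bijection on the complement of $i$. Put
\[
t_i(c,\omega)=(-1)^{i-1}[c\delta_i\mid m_i\omega],\qquad
\iota[c\mid\omega]=\sum_{c(i)=0}t_i(c,\omega).
\]
We check that $\iota$ is well defined. Given $g\in S_j$, define $g'\in S_{j-1}$ by $g\delta_i=\delta_{g(i)}g'$. Then $\sgn g'=(-1)^{i+g(i)}\sgn g$ and $m_{g(i)}g=g'm_i$. By (R1),
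\[
t_{g(i)}(cg^{-1},g\omega)=\sgn(g)\,t_i(c,\omega),
\]
so $\iota$ respects (R1). Now suppose that $g$ is odd and fixes $c$ and $\omega$. Then $t_{g(i)}=-t_i$, so the terms belonging to a cycle of $g$ of even length cancel. If $i$ lies in a cycle of odd length $e$, then $g^e$ is odd and fixes $i$. In that case $(g^e)'$ is odd and fixes $c\delta_i$ and $m_i\omega$, so $t_i=0$ by (R2). Hence $\iota$ respects (R2).

Finally, $m_1\delta_1=1$ and $m_{i+1}\delta_1=\delta_1m_i$. These equations give $\iota d+d\iota=1$.
\end{proof}

\begin{lemma}\label{lem:partial}
Fix a multidegree in which some colour occurs exactly once. The parts of this multidegree in the groups $\Omega^j_C(F^{+n})$, for $n\geq0$, form an acyclic complex under $\partial$.
\end{lemma}

\begin{proof}
Fix a colouring $c$ of this multidegree, and let $e\in j$ be the only element of its colour. Let $h:j+(n+1)\to j+n$ be the identity on $j$, send $j+1$ to $e$, and send $j+1+i$ to $j+i$ for $i\geq1$. Every permutation preserving $c$ fixes $e$, and so commutes with $h$. Hence $h$ descends to the quotients. Writing $\delta_i$ for the cofaces in the variable $n$, we have $h\delta_1=1$ and $h\delta_{i+1}=\delta_ih$. Therefore $h\partial+\partial h=1$.
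\end{proof}

\section{The complex of sector forms as a realization}\label{sec:comparison}

\subsection{The comparison theorem}

Let $W(F)$ be the direct sum of the groups
\[
W^{n,j,q}=N_qR^j(F^{+n})\qquad(n\geq0,\ 0\leq q\leq j),
\]
placed in degree $n+j-q$, with differential $d+(-1)^j\partial+(-1)^{j+n}b$. Its quotient $j=0$ is $F^\bullet$, and its quotient $n=0$ is $|R(F)|$.

\begin{theorem}\label{thm:comparison}
For every symmetric cosimplicial abelian group $F$, the natural projections
\[
F^\bullet\longleftarrow W(F)\longrightarrow|R(F)|
\]
are quasi-isomorphisms. In particular, $\Psi^\bullet(M)\simeq|R(\Psi(M))|$ for every object $M$ and every subtractive differential object $E$ of a Cartesian tangent category.
\end{theorem}

\begin{proof}
Let $U_s\subseteq W(F)$ be the subcomplex with $n\geq s$, so that $U_1$ is the kernel of the right-hand map. The quotient $U_s/U_{s+1}$ is isomorphic to a shift of $|R(F^{+s})|$. For $s\geq1$ it is acyclic, by Lemmas \ref{lem:d} and \ref{lem:real}. Hence $U_s\to U_1$ is a quasi-isomorphism for all $s\geq1$. Since $q\leq j$, the complex $U_s$ vanishes in degrees below $s$. So $U_1$ is acyclic.

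Let $Y_s\subseteq W(F)$ be the subcomplex with $j\geq s$, so that $Y_1$ is the kernel of the left-hand map. The quotient $Y_s/Y_{s+1}$ is a double complex in $n$ and $q$, with $0\leq q\leq s$. For $s\geq1$ it is exact in the direction of $q$, by Lemma \ref{lem:b}, and hence acyclic. Thus $Y_s\to Y_1$ is a quasi-isomorphism for all $s\geq1$.

However, $Y_s$ need not vanish in low degrees, and a further step is required. Let $Z_s\subseteq Y_s$ be the part with $j\geq2q$. It is a subcomplex, since none of the three differentials decreases $j-2q$. Its elements have degree at least $j-q\geq j/2\geq s/2$.

We claim that $Y_s/Z_s$ is acyclic. Its terms satisfy $j<2q$. By \eqref{eq:normal}, each of the colours $1,\dots,q$ occurs in every multidegree of such a term, so one of them occurs exactly once. By Lemma \ref{lem:partial}, the complex $(W^{\bullet,j,q},\partial)$ is therefore acyclic. The subcomplex of $Y_s/Z_s$ with $q\leq q_0$ involves only finitely many pairs $(j,q)$, so it has a finite filtration whose quotients are these acyclic complexes. Taking the union over $q_0$ proves the claim.

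Consequently $H^i(Y_1)\cong H^i(Y_s)\cong H^i(Z_s)$ for every $s\geq1$, and the last group is zero when $s>2i$.
\end{proof}

\begin{remark}
The use of direct sums is essential. By Lemma \ref{lem:b}, totalizing $R(F)$ with products gives a complex quasi-isomorphic to $F(0)$.
\end{remark}

\subsection{Alternating forms}

The complex $R_0(F)$ is a subcomplex of $|R(F)|$. It also maps to $F^\bullet$ by
\[
\Alt[\omega]=\sum_{g\in S_j}\sgn(g)\,g\omega .
\]
This respects (R2), because a stabilizer containing an odd element has equally many even and odd elements. It is a chain map, because $g\delta_1=\delta_{g(1)}g'$ with $\sgn g=(-1)^{g(1)-1}\sgn g'$.

\begin{proposition}\label{prop:alt}
Under Theorem \ref{thm:comparison}, the inclusion $R_0(F)\to|R(F)|$ corresponds in the derived category to $\Alt$.
\end{proposition}

\begin{proof}
Let $D$ be the total complex of the double complex $F(j+n)$. Let $\rho',\rho'':D\to F^\bullet$ be the projections to $n=0$ and to $j=0$. The map $\rho''$ is a quasi-isomorphism, since the rows with $j\geq1$ are contracted by the map $h$ of Lemma \ref{lem:partial}. Sending $\omega\in F(m)$ to the element with entry $\omega$ in every position $j+n=m$ is a chain map, and it is a section of both projections. So $\rho'=\rho''$ in the derived category.

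Let $W_0\subseteq W(F)$ be the part with $q=0$. Its projection to $R_0(F)$ is a quasi-isomorphism by Lemma \ref{lem:d}. The maps $\Alt$ for the groups $F^{+n}$ define a chain map $W_0\to D$. Its composite with $\rho''$ is the projection $W_0\to F^\bullet$, and its composite with $\rho'$ is $W_0\to R_0(F)\xrightarrow{\Alt}F^\bullet$.
\end{proof}

\begin{remark}\label{rem:rational}
Suppose that $F$ takes values in rational vector spaces. For $q\geq1$, the complex $N_qR(F)$ is a sum of sign-twisted coinvariants of complexes $R_0(F^{+n})$ with $n\geq1$, so it is acyclic. Hence $\Alt$ is a quasi-isomorphism, and it identifies $R_0(F)$ with the alternating elements. This recovers the cosimplicial form of the theorem of \cite{GWW}. Together with \cite[Theorem 9.25]{CLW}, it shows that the sector cohomology of a manifold is its de Rham cohomology. The rest of the paper concerns the contribution of the terms with $q\geq1$, which rational coefficients do not see.
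\end{remark}

\section{Sector forms on smooth schemes}\label{sec:schemes}

\subsection{Iterated forms in coordinates}

Let $A$ be an algebra over a ring $k$, and let $X=\Spec A$. The points of $T^nX$ over a $k$-algebra $B$ are the homomorphisms $A\to B[\varepsilon_1,\dots,\varepsilon_n]$, where $\varepsilon_i^2=0$. The coordinate ring $A_n$ of $T^nX$ is generated by the coefficients of the universal homomorphism $f\mapsto\sum_{S\subseteq n}f_S\varepsilon_S$. It is graded by $\N^n$, with the degree of $f_S$ being the indicator function of $S$.

The map $a_i$ substitutes $\varepsilon\varepsilon_i$ for $\varepsilon_i$, where $\varepsilon$ is the new variable, and $\lambda$ is multiplication by $\varepsilon$. If $\omega=\sum_e\omega_e$ is the decomposition of $\omega\in A_n$ by its $i$-th degree, then the $i$-th linearity equation reads $\omega_0+\varepsilon\omega_1=\varepsilon\omega$. So the group of sector $n$-forms, which we now write $\Psi_n(A)$, is the part of $A_n$ of degree $(1,\dots,1)$. Surjections act $A$-linearly, and permutations act by relabelling. The coface $\delta_1$ raises all labels by one and then applies the derivation $f_S\mapsto f_{\{1\}\cup S}$.

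For $\omega\in\Psi_m(A)$ and $\eta\in\Psi_n(A)$, let $\omega\times\eta$ be their product after the labels of $\eta$ have been raised by $m$. On $\Omega_C(A):=\Omega^*_C(\Psi(A))$ define
\[
[c\mid\omega]\,[c'\mid\eta]=[c,c'\mid\omega\times\eta].
\]
Applying (R1) and (R2) to the permutation that exchanges the two factors shows that this product is strictly commutative. The Leibniz rule for $\delta_1$, together with (R1), shows that each $d_a$ is a graded derivation. Thus $R_\bullet(A):=R_\bullet(\Psi(A))$ is a simplicial differential graded algebra.

A system of \textbf{coordinates} on $A$ is an \'etale map $P=k[x^1,\dots,x^r]\to A$. For a set of colours $I=\{i_1<\dots<i_m\}$, write $d_I=d_{i_1}\cdots d_{i_m}$.

\begin{proposition}\label{prop:free}
If $A$ has coordinates, then $R_q(A)$ is the free strictly commutative graded $A$-algebra on the elements $d_Ix^\alpha$, where $\emptyset\neq I\subseteq C_q$ and $1\leq\alpha\leq r$.
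\end{proposition}

\begin{proof}
By the lifting property of \'etale maps, $A_j$ is the polynomial $A$-algebra on the $x^\alpha_S$ with $S\neq\emptyset$. So $\Psi_j(A)$ has a basis indexed by the partitions of $j$ whose blocks carry labels $\alpha$, and $S_j$ permutes this basis. The group $R^j_q(A)$ is a quotient of the free $A$-module on the pairs consisting of a colouring and a labelled partition.

Call such a pair bad if an odd permutation fixes it, and good otherwise. Relation (R2) kills the multiples of bad pairs. Relation (R1) then leaves a free module with one generator for each orbit of good pairs. The remaining instances of (R2) impose nothing further. Indeed, an element fixed by an odd $g$ has constant coefficients along each orbit of $g$. An orbit of odd length consists of bad pairs, and along an orbit of even length the terms cancel.

An $S_j$-orbit of pairs is a multiset of blocks, each recorded by its label and its multiset of colours. It is good exactly when no block repeats a colour and no block of odd size is repeated. The corresponding generator is, up to sign, the product of the elements $d_Ix^\alpha$ given by its blocks. These products are the standard basis of the free algebra.
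\end{proof}

Thus $R_0(A)$ is the de Rham complex $\Omega^\bullet_{A/k}$, and $R_q(A)$ is an algebraic version of the iterated forms of \cite{KS,VV}. On a smooth $k$-scheme $X$, the affine opens admitting coordinates form a basis. Our constructions are natural in $A$ and do not depend on coordinates, so they define sheaves on $X$. Since sheafification is exact and preserves direct sums, Theorem \ref{thm:comparison} gives $\Psi^\bullet_X\simeq|R(X)|$. Coordinates will be used only to check properties of natural maps.

Call $z=d_Ix^\alpha\in R_q(A)$ a \textbf{basic element} if $I\subseteq\{1,\dots,q\}$, allowing $I=\emptyset$. The algebra $R_q(P)$ is freely generated over $k$ by the basic elements $z$ and their differentials $dz$. The formulas for $b_i$ and $s_i$ show that a face or degeneracy $\theta$ acts on a basic element in one of three ways:
\begin{equation}\label{eq:three}
\theta z=z',\qquad\theta z=dz',\qquad\text{or}\qquad\theta z=0,
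\end{equation}
with $z'$ basic. The second case occurs exactly when $\theta=b_0$ and $1\in I$. In that case $z$ and $z'$ have opposite parity.

\subsection{The simplicial jet algebra}

\begin{definition}
Let $J_q(A)$ be the quotient of $R_q(A)$ by the ideal generated by the odd elements and their differentials. We call the simplicial commutative algebra $J_\bullet(A)$ the \textbf{simplicial jet algebra} of $A$. The \textbf{order} of an element of multidegree $(j_0,\dots,j_q)$ is $j_1+\dots+j_q$.
\end{definition}

In coordinates, the ideal is generated by the odd basic elements and all the $dz$. So $J_q(A)$ is the polynomial $A$-algebra on the basic elements of positive even order. For fixed $\alpha$ and $i$, the elements $d_Ix^\alpha$ with $|I|=2i$ span a simplicial $k$-submodule of $J_\bullet(A)$. Its only nondegenerate basis element has $I=\{1,\dots,q\}$, so it is $K(k,2i)$. Hence
\begin{equation}\label{eq:J}
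J_\bullet(A)\cong A\otimes_k\bigotimes_{i\geq1}\Sym K(k^r,2i).
\end{equation}
The name is explained by the homomorphism $f\mapsto\prod_{a=1}^q(1+\xi_ad_a)f$. It identifies $\Spec J_q(A)$ with the scheme of maps $\Spec\Lambda^{\mathrm{even}}(\xi_1,\dots,\xi_q)\to X$, as one sees in coordinates.

Let $R_{\leq w}\subseteq R(A)$ be the part of order at most $w$. The differential preserves order and the simplicial operators do not increase it, so this is a filtration by simplicial subcomplexes. The associated graded object $\gr R(A)$ has the same terms and the same differential as $R(A)$. Its simplicial operators differ only in that the second case of \eqref{eq:three} becomes $\theta z=0$.

\subsection{A smaller model at a prime}

\begin{lemma}\label{lem:model}
Let $k$ be a $\Z_{(p)}$-algebra and $P=k[x^1,\dots,x^r]$. There are maps of simplicial differential graded algebras
\[
R(P)\longleftarrow B\longrightarrow Q
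\]
that are quasi-isomorphisms in each simplicial degree. Here $Q_q$ is the free strictly commutative $k$-algebra on elements $u_z,v_z$ indexed by the even basic elements $z$, with $du_z=pv_z$. These generators are the images of $z^p$ and $z^{p-1}dz$. The same statement holds for $\gr R(P)$, with the same $Q$.
\end{lemma}

\begin{proof}
For every basic element $z$, define
\[
(u_z,v_z)=\begin{cases}\bigl(z^p,\ z^{p-1}dz\bigr)&(z\text{ even})\\ \bigl(z(dz)^{p-1},\ (dz)^p\bigr)&(z\text{ odd}).\end{cases}
\]
Then $du_z=pv_z$ in the first case and $du_z=v_z$ in the second. Let $B_q\subseteq R_q(P)$ be the subalgebra that these elements generate. It is free on them.

The complex $R_q(P)$ is the tensor product of the algebras generated by the pairs $z,dz$. In one such factor, the monomials of length $\ell\geq1$ form a complex $k\to k$. Its differential is $\ell$ if $z$ is even and $1$ if $z$ is odd, so it is contractible when $p\nmid\ell$. The complex $B_q$ is obtained by keeping, in each factor, only the lengths divisible by $p$. Hence $B_q\to R_q(P)$ is a quasi-isomorphism.

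Now consider the three cases of \eqref{eq:three}. In the first, $\theta$ sends $u_z,v_z$ to $u_{z'},v_{z'}$. In the third it sends both to zero. In the second we have $\theta(dz)=0$, and so
\[
(\theta u_z,\theta v_z)=\begin{cases}(v_{z'},0)&(z\text{ even},\ z'\text{ odd})\\(0,0)&(z\text{ odd}).\end{cases}
\]
Thus $B$ is a simplicial subalgebra, and the $u_z,v_z$ with $z$ odd generate a simplicial differential ideal of $B$. Let $Q$ be the quotient. For $z$ odd, the factor $\Lambda[u_z]\otimes k[v_z]$ is the sum of $k$ and a contractible complex. So $B_q\to Q_q$ is a quasi-isomorphism.

For $\gr R(P)$ the argument is the same, with the second case replaced by the third. These two cases induce the same map on the generators of $Q$.
\end{proof}

We can now describe the sector complex over an arbitrary base. In the de Rham complex of $J_q$, we place an $m$-form of order $w$ in degree $m+w$.

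\begin{theorem}\label{thm:jets}
Let $k$ be any ring.
\begin{enumerate}[\rm(i)]
\item If $X$ is smooth over $k$, then the complex $|R(X)|\simeq\Psi^\bullet_X$ has a natural exhaustive increasing filtration. Its first term is $\Omega^\bullet_{X/k}$, and its associated graded complex is naturally quasi-isomorphic to $|\Omega^\bullet_{J_\bullet(X)/k}|$.
\item If $P=k[x^1,\dots,x^r]$, then $\Hs^*(\mathbb A^r_k)\cong H^*|\Omega^\bullet_{J_\bullet(P)/k}|$ as graded $k$-modules.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We use the filtration by order. The term $R_{\leq0}$ is the constant simplicial object $\Omega^\bullet_{A/k}$. Let $\bar R$ be the quotient of $\gr R(A)$ by the ideal generated by the elements of odd order. Its part with $j_0=0$ is $J_\bullet(A)$, so there is a natural map of simplicial differential graded algebras $\Omega^\bullet_{J_\bullet(A)/k}\to\bar R$. In coordinates this map is an isomorphism, and
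\[
\gr R_q(A)\cong\bar R_q\otimes_k\bigotimes_{z\text{ odd}}\bigl(\Lambda[z]\otimes k[dz]\bigr)
\]
as complexes. Hence $\gr R_q(A)\to\bar R_q$ is a quasi-isomorphism, and Lemma \ref{lem:real} applies.

(ii) By the proof of (i), it suffices to compare $|R(P)|$ with $|\gr R(P)|$. First let $k=\Z$, and remove from both the summand $\Z$ of polynomial degree zero. What remains is rationally acyclic in each simplicial degree, so the cohomology of both realizations is torsion. By Lemmas \ref{lem:model} and \ref{lem:real}, their $p$-primary parts are isomorphic for each $p$. So $|R(P)|$ and $|\gr R(P)|$ are complexes of free abelian groups with isomorphic cohomology, and are therefore homotopy equivalent. Tensoring with $k$ gives the general case.
\end{proof}

\section{The Cartier isomorphism for sector forms}\label{sec:cartier}

In this section $pk=0$. For a $k$-algebra $A$, let $A'$ be its base change along the Frobenius of $k$. The relative Frobenius $A'\to A$ sends $\mu\otimes f$ to $\mu f^p$. Multiplication by $f^p$ on sector forms commutes with $\delta_1$ and with the surjections, and these maps generate $\finCard$. So $\Psi(A)$ takes values in $A'$-modules, and the maps of Theorem \ref{thm:comparison} are $A'$-linear.

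Suppose that $A$ has coordinates. Since $P\to A$ is \'etale, $A'$ is flat over $P'$ and $A'\otimes_{P'}P\cong A$. By Proposition \ref{prop:free}, we have $R(A)\cong A'\otimes_{P'}R(P)$. The maps of Lemma \ref{lem:model} are $P'$-linear, so they give levelwise quasi-isomorphisms
\begin{equation}\label{eq:formal}
R(A)\longleftarrow A'\otimes_{P'}B\longrightarrow A'\otimes_{P'}Q .
\end{equation}
The differential of the right-hand term is now zero.

\begin{proposition}\label{prop:levelwise}
For algebras $A$ admitting coordinates, there is a natural isomorphism of simplicial $A'$-algebras
\[
\gamma:\Omega^*_{J_\bullet(A')/k}\longrightarrow H^*(R_\bullet(A),d).
\]
It sends $m$-forms of order $w$ to classes of degree $pw+m$.
\end{proposition}

\begin{proof}
For even $f\in R_q(A)$, put $\gamma_0(f)=[f^p]$ and $\gamma_1(f)=[f^{p-1}df]$. Both maps are Frobenius semilinear over $k$. The map $\gamma_0$ is a ring homomorphism, and $\gamma_1$ is a derivation along $\gamma_0$. As in the classical case, $\gamma_1$ is additive because its defect is the differential of the integral polynomial $((f+g)^p-f^p-g^p)/p$.

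The kernel of $R_q(A)^{\mathrm{even}}\to J_q(A)$ is generated by the elements $yy'$ and $dy$, with $y$ and $y'$ odd. Both maps vanish on $yy'$, since $y^2=y'^2=0$. They vanish on $dy$, since $(dy)^p=d(y(dy)^{p-1})$ and $d^2y=0$. So they induce a $k$-algebra map and a $k$-derivation on $J_q(A)'\cong J_q(A')$. The target is strictly commutative, so these extend to an algebra map $\gamma$. The construction commutes with maps of differential graded algebras, and is therefore simplicial and natural.

In coordinates, $\gamma$ sends $z$ to $[u_z]$ and $dz$ to $[v_z]$, for each even basic element $z$. By \eqref{eq:formal} it is an isomorphism.
\end{proof}

\begin{theorem}\label{thm:cartier}
Let $X$ be smooth over a ring $k$ with $pk=0$. Then each $\cH^n=\cH^n(\Phi_*\Psi^\bullet_X)$ is a locally free $\cO_{X'}$-module of finite rank. It has a finite filtration, natural in $X$, with
\begin{equation}\label{eq:conj}
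\gr\cH^n\;\cong\bigoplus_{pw+m-q=n}\pi_q\bigl(\Omega^m_{J_\bullet(X')/k}\bigr)_{\mathrm{order}\;w}.
\end{equation}
This filtration has a natural finite refinement whose associated graded sheaf is given by \eqref{eq:main}. A choice of coordinates splits both filtrations.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:comparison}, it suffices to make natural constructions on $H^n|R|$, where $R=R(A)$ and $A$ admits coordinates.

Let $\tau_j R\subseteq R$ be the canonical truncation in degrees at most $j$, applied in each simplicial degree. The quotient $\tau_jR/\tau_{j-1}R$ maps by a levelwise quasi-isomorphism to $H^j(R)$, placed in degree $j$. By Lemma \ref{lem:real} there are natural exact sequences
\begin{equation}\label{eq:les}
H^n|\tau_{j-1}R|\longrightarrow H^n|\tau_jR|\longrightarrow\pi_{j-n}H^j(R).
\end{equation}
Truncation preserves quasi-isomorphisms. So \eqref{eq:formal} identifies these sequences with the ones for $A'\otimes_{P'}Q$. That complex has zero differential, so its realization is the direct sum of its rows. Hence \eqref{eq:les} is a split short exact sequence. Since $|R|$ is the union of the $|\tau_jR|$, we obtain a natural exhaustive filtration of $H^n|R|$ with quotients $\pi_{j-n}H^j(R)$. Proposition \ref{prop:levelwise} now gives \eqref{eq:conj}.

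Put $G_\bullet=\Omega^*_{J_\bullet(A')/k}$. A nondegenerate monomial in $G_q$ involves each of the colours $1,\dots,q$. So a term of \eqref{eq:conj} vanishes unless $q\leq w$, and in that case
\begin{equation}\label{eq:bound}
n\geq(p-1)w+m .
\end{equation}
For each $n$ this leaves finitely many terms, so the filtration is finite.

To refine it, let $\fm\subseteq G_\bullet$ be the simplicial ideal spanned by the elements of positive order or positive form degree. For $I\subseteq\{1,\dots,q\}$ of size $2i$, consider the maps $A'\to\fm/\fm^2$ given by
\[
f\mapsto d_If\quad(i\geq1),\qquad\qquad f\mapsto d(d_If)\quad(i\geq0).
\]
They are derivations, because the remaining terms of the Leibniz rule lie in $\fm^2$. As $I$ varies they define natural simplicial maps $K(\Omega^1_{A'},2i)\to\fm/\fm^2$, and hence a natural map
\[
\bigotimes_{i\geq1}\Sym K(\Omega^1_{A'},2i)\otimes\bigotimes_{i\geq0}\Lambda K(\Omega^1_{A'},2i)\longrightarrow\gr_\fm G_\bullet .
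\]
By \eqref{eq:J} this map is an isomorphism, and coordinates give a simplicial isomorphism $G_\bullet\cong\gr_\fm G_\bullet$. Therefore the powers of $\fm$ induce a natural filtration on $\pi_*G$ with associated graded module $\pi_*\gr_\fm G$. It is finite for fixed $w$ and $m$.

In coordinates, all the simplicial modules in this tensor product are extended from $\F_p$. So their homotopy modules are free over $A'$, of finite rank for fixed $w$ and $m$. The Eilenberg--Zilber and K\"unneth theorems then identify $\pi_*\gr_\fm G$ with the tensor product of the homotopy modules of the factors. The factor with $i=0$ is $\Omega^*_{A'}$. The module $\Sym^aK(\Omega^1_{A'},2i)$ has $w=2ia$ and $m=0$, and $\Lambda^aK(\Omega^1_{A'},2i)$ has $w=2ia$ and $m=a$. The formula $n=pw+m-q$ now gives the degrees in \eqref{eq:main}. All the quotients are free of finite rank, and so $H^n|R|$ is too.
\end{proof}

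\begin{corollary}
The map $\cH^n(\Phi_*\Omega^\bullet_X)\to\cH^n(\Phi_*\Psi^\bullet_X)$ induced by $\Alt$ is injective for all $n$ and bijective for $n<2p-2$. There is a natural exact sequence
\[
0\longrightarrow\Omega^{2p-2}_{X'}\longrightarrow\cH^{2p-2}(\Phi_*\Psi^\bullet_X)\longrightarrow\Omega^1_{X'}\longrightarrow0 .
\]
\end{corollary}

\begin{proof}
The lowest step of the filtration is $\pi_0H^n(R)\cong\Omega^n_{X'}$. The map to it from $H^n(R_0)$ is an isomorphism by Proposition \ref{prop:levelwise}, and it is induced by $\Alt$ by Proposition \ref{prop:alt}. Every other term has $w\geq2$. By \eqref{eq:bound}, the only such term of degree at most $2p-2$ is $\pi_2K(\Omega^1_{X'},2)=\Omega^1_{X'}$.
\end{proof}

\section{Relationship to Eilenberg--Mac Lane spaces and to other cohomology theories}\label{sec:EM}

\subsection{Affine schemes with coordinates}

We use two classical isomorphisms. For $m\geq1$, the theorems of Dold and Thom \cite{DT,Dold} give
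\[
H_q(K(\Z,m);\F_p)\cong\bigoplus_{a\geq0}\pi_q\Sym^aK(\F_p,m),
\]
where on the left $K(\Z,m)$ is the Eilenberg--Mac Lane space. We call $a$ the \textbf{weight}. The d\'ecalage isomorphism \cite[I.4.3.2.1]{Ill} gives
\[
\pi_q\Lambda^aK(\F_p,m)\cong\pi_{q+a}\Sym^aK(\F_p,m+1)\qquad(m\geq0).
\]
Put $\nu(2i)=2ip$ and $\nu(2i+1)=2ip+2$. Let
\[
\sH=\bigotimes_{m\geq1}H_*(K(\Z,m);\F_p),
\]
where a class of homological degree $q$ and weight $a$ in the $m$-th factor is given degree $a\nu(m)-q$.

\begin{corollary}\label{cor:EM}
Suppose that $pk=0$ and that $A$ has $r$ coordinates. Then
\[
\Hs^*(\Spec A)\cong A'\otimes_{\F_p}\sH^{\otimes r}
\]
as graded $A'$-modules. For a polynomial ring, classes of weight $a$ have polynomial degree $pa$.
\end{corollary}

\begin{proof}
Coordinates split the filtrations of Theorem \ref{thm:cartier} and trivialize $\Omega^1_{A'}$. The functors $\Sym$ and $\Lambda$ turn direct sums into tensor products. In rank one, the two isomorphisms above identify $\Omega^*$, $\mathsf S_i$ and $\mathsf L_i$ with the factors $m=1$, $m=2i$ and $m=2i+1$ of $\sH$. The generators $u_z$ and $v_z$ have polynomial degree $p$.
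\end{proof}

The homology of $K(\Z,m)$ and its weights are known for all primes \cite{Cartan,Nak,Mil}, so Corollary \ref{cor:EM} determines every rank. We write out the case $p=2$.

\begin{corollary}\label{cor:two}
The sector cohomology of $\mathbb A^1_{\F_2}$ has Poincar\'e series \eqref{eq:series}.
\end{corollary}

\begin{proof}
By the theorems of Serre and Nakaoka \cite{Serre,Nak}, the degrees and weights in $H_*(K(\Z,m);\F_2)$ are those of the square-free products of the symbols $Sq^{i_1}\cdots Sq^{i_\rho}\iota_m$. Here the sequence is admissible, has excess at most $m$, and is either empty or satisfies $i_\rho\geq2$. Such a symbol has homological degree $m+\sum i_e$ and weight $2^\rho$.

Put $\alpha_e=i_e-2i_{e+1}$ for $1\leq e\leq\rho$, with $i_{\rho+1}=0$, and put $\alpha_0=m-\sum_{e\geq1}\alpha_e$. Then $\sum i_e=\sum\alpha_e(2^e-1)$. Since $\nu(m)=2m$, the degree of the symbol in $\sH$ is
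\[
2^{\rho+1}m-m-\sum_e i_e=\sum_{e=0}^{\rho}\alpha_e(2^{\rho+1}-2^e).
\]
For $\rho=0$ this gives one generator in each degree $m\geq1$. For $\rho\geq1$, as $m$ varies, the only constraints are $\alpha_e\geq0$ and $\alpha_\rho\geq2$. Set $s=\rho+1$ and apply Corollary \ref{cor:EM}, with $A'=\F_2[x^2]$.
\end{proof}

\subsection{The projective line}

\begin{corollary}\label{cor:P1}
Let $k$ be a field of characteristic $p$, and let $h_{n,a}$ be the dimension of the part of $\sH$ of degree $n$ and weight $a$. Then $\Hs^0(\mathbb P^1_k)=k$, $\Hs^1(\mathbb P^1_k)=0$, and
\[
\dim\Hs^{n+1}(\mathbb P^1_k)=\sum_{a\geq1}(2a-1)\,h_{n,a}\qquad(n\geq1).
\]
These groups are nonzero for infinitely many $n$, and $\mathrm{PGL}_2(k)$ acts nontrivially on $\Hs^{2p}(\mathbb P^1_k)$. Consequently, sector cohomology of smooth projective $k$-varieties does not factor through Chow motives.
\end{corollary}

\begin{proof}
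Here $X'\cong\mathbb P^1_k$ and $\Omega^1_{X'}\cong\cO(-2)$. By Theorem \ref{thm:cartier}, we have $\cH^0=\cO_{X'}$. For $n\geq1$, the associated graded sheaf of $\cH^n$ is a sum of line bundles $\cO(-2a)$ with $a\geq1$, each occurring $h_{n,a}$ times. These bundles have no sections, and $\dim H^1(\cO(-2a))=2a-1$. The spectral sequence $H^s(X',\cH^n)\Rightarrow\Hs^{s+n}(X)$ has $s\leq1$, so it degenerates and gives the dimensions. The classes of weight one show that $h_{2i(p-1),1}\neq0$ for all $i\geq1$.

The term $\Omega^1_{X'}\otimes\pi_2K(\Omega^1_{X'},2)$ of \eqref{eq:main} lies in degree $2p-1$. By naturality, $H^1(X',(\Omega^1_{X'})^{\otimes2})$ is an equivariant subquotient of $\Hs^{2p}(X)$. It is Serre dual to the space of vector fields on $X'$, on which $\mathrm{PGL}_2(k)$ acts nontrivially. On the other hand, all automorphisms of $\mathbb P^1$ have rationally equivalent graphs, so they act as the identity on its Chow motive.
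\end{proof}

Thus the question of \cite[\S10]{CLW} has a definite answer for the sector cohomology of smooth schemes over a field. In characteristic zero the theory is de Rham cohomology, by Remark \ref{rem:rational}. In characteristic $p$ it is described by Theorem \ref{thm:cartier}, and it differs from de Rham cohomology, from Hodge cohomology, and from every Weil cohomology theory.

\section{Conclusions and future work}\label{sec:future}

We have expressed the sector complex of any object of a Cartesian tangent category in terms of iterated differential forms, and we have computed its cohomology sheaves on smooth schemes in characteristic $p$. Several questions remain.

\begin{itemize}
\item The filtrations of Theorem \ref{thm:cartier} are natural, but our splittings depend on coordinates. We have not determined the extension classes. Nor have we determined the differentials of the spectral sequence $H^s(X',\cH^n)\Rightarrow\Hs^{s+n}(X)$ when $\dim X\geq2$.
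\item Our isomorphisms are stated for modules. The complex $|R(A)|$ has a shuffle product, which should be compared with the wedge product of \cite{Blo}.
\item Over $\Z$, Theorem \ref{thm:jets}(ii) removes the filtration for affine spaces only. It would be useful to know what happens for other smooth schemes, and whether $p$-adic sector cohomology depends only on the special fibre.
\item Theorem \ref{thm:comparison} applies to singular schemes and to tangent categories of algebras over an operad. A computation in those settings would need a replacement for Proposition \ref{prop:free}.
\end{itemize}

\end{document}
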